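\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Cb}{{\bf C}}
\newcommand{\Rb}{{\bf R}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Cliques and anticliques in quantum graphs]
      {Cliques and anticliques in quantum graphs}
\author{Claude}
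\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum graph on $M_n$ is an operator system in $M_n$, and its anticliques
are quantum error correcting codes. We prove that every $d$-dimensional
quantum graph on $M_n$ has an anticlique of rank $\lfloor n/d\rfloor$. This
is optimal whenever $d$ divides $n$, and it is never more than one short of
optimal. The previous bound, due to Knill, Laflamme, and Viola, was of order
$n/d^2$.

We also solve the quantum Tur\'an problem for cliques: for $2 \leq k \leq n$
the largest dimension of a quantum graph on $M_n$ with no $k$-clique is exactly
$k^2 - 1 + 2(k-2)(n-k)$. Combining the two arguments, we find that the quantum
Ramsey number, previously known to be at most $8k^{11}$, is $k^3 + O(k^2)$.
\end{abstract}

\maketitle

In \cite{W1} Weaver proposed that bimodules over the commutant of a von
Neumann algebra $\Mx$ should be treated as relations on $\Mx$. The reflexive,
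symmetric ones are called quantum graphs. When $\Mx$ consists of the diagonal
matrices they are ordinary graphs. When $\Mx = M_n$ they are the operator
systems in $M_n$, which Duan, Severini, and Winter had introduced as the
confusability graphs of quantum channels \cite{DSW}. A set of $k$ vertices
becomes a projection $P$ of rank $k$, and the induced subgraph of $\Vc$
becomes $P\Vc P$. If this is as large as possible then $P$ is a
{\it $k$-clique}, and if it is as small as possible then $P$ is a
{\it $k$-anticlique}.

Three basic extremal questions can now be asked. How large an anticlique must
a small quantum graph have? How large can a quantum graph be if it has no
$k$-clique? How large must $n$ be to force either a $k$-clique or a
$k$-anticlique?

The first question is older than the terminology, because the anticliques are
the codes satisfying the Knill-Laflamme conditions \cite{KL}. Knill, Laflamme,
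and Viola \cite{KLV} showed that a $d$-dimensional operator system in $M_n$
has an anticlique of rank at least $n/(d(d+1))$. One factor of $d$ is spent
on a greedy choice of vectors which diagonalizes the system, and the other on
an application of Tverberg's theorem \cite{Tve}. The same quadratic loss
appears in Li and Poon's work on joint higher rank numerical ranges \cite{LP}
and in \cite{W3}. But the known examples only prevent ranks above
$\lceil n/d\rceil$.

The second question was posed by Weaver in \cite{W3}. In our indexing, he
placed the answer between $2(k-2)n - (k-2)^2 + 3$ and $16k^8n$. The third is
the subject of his quantum Ramsey theorem \cite{W2}, according to which
$n = 8k^{11}$ suffices, while examples show that $n$ must be at least about
$k^3$. There are infinite dimensional versions of that theorem \cite{KKS, Mij}
and an analog for alternating maps \cite{Qia}, but we know of no improvement
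to any of these bounds on operator systems.

We show that in all three problems the examples give the correct order of
growth. For $d \geq 2$ there is always an anticlique of rank
$\lfloor (n+1)/d\rfloor$ (Theorem \ref{anti}). In particular, a channel on
$M_n$ with $e$ Kraus operators can transmit a system of dimension
$\lfloor n/e^2\rfloor$ without error, where the earlier guarantee was of order
$n/e^4$ (Corollary \ref{channel}). Weaver's lower bound in the second problem
is the exact answer, for all $n \geq k \geq 2$ (Theorem \ref{turan}). Finally,
the quantum Ramsey number $R(k)$ satisfies
$$k^3 - k^2 - k + 2 \leq R(k) \leq k^3 - k - 1$$
(Theorem \ref{ramsey}). We do not determine the second order term of $R(k)$.
It depends on a remaining uncertainty of one in the rank of the anticlique, as
we explain at the end of the paper.

Our approach to anticliques can be described in the language of \cite{W1}, where a bimodule
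relates projections to one another. Thus a subspace has a neighborhood, and a
vector orthogonal to the neighborhood is unrelated to the subspace. We choose
a subspace which comes as close as possible to being an anticlique. If it is
not one, then a dimension count produces an unrelated vector, and turning the
subspace toward that vector improves it. The argument applies to quantum graphs
on any finite dimensional von Neumann algebra (Theorem \ref{general}). Its
classical model is Roudneff's proof of Tverberg's theorem \cite{Rou}, in which
one minimizes a sum of squared distances and then makes use of a spare point.
Descent along an unused direction is also familiar from low rank semidefinite
programming \cite{BM}.

For cliques we prove a structure theorem. A quantum graph with no $k$-clique
can be compressed, by discarding at most $2k - 4$ dimensions, to one whose
dimension is less than $k^2$ (Theorem \ref{structure}). The proof
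differentiates a family of annihilating functionals twice and finishes with an
argument of Flanders \cite{Fla}.

All Hilbert spaces in this paper are complex and finite dimensional.

\tableofcontents

\section{Quantum graphs}\label{qg}

This section fixes terminology and records the examples against which our
bounds will be measured. Nothing in it is new.

\subsection{Basic definitions}
We write $M_{n,k}$ for the space of $n \times k$ complex matrices and $M_n$ for
$M_{n,n}$. Vectors are regarded as columns, and $\tr$ is the unnormalized trace.
If $\Vc$ is a self-adjoint subspace of $\Bc(H)$ then $\Vc_{sa}$ denotes the set
of its self-adjoint elements. The real dimension of $\Vc_{sa}$ equals the
complex dimension of $\Vc$.

\begin{defi}\label{graphdef}
Let $\Mx \subseteq \Bc(H)$ be a von Neumann algebra.

\noindent (a) (\cite{W1}, Definition 2.6) A {\it quantum graph} on $\Mx$ is a
subspace $\Vc \subseteq \Bc(H)$ such that $I \in \Vc$, $\Vc^* = \Vc$, and
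$\Mx'\Vc\Mx' \subseteq \Vc$.

\noindent (b) (cf.\ \cite{W2}) A projection $P \in \Mx$ is a {\it clique} for
$\Vc$ if $P\Vc P = P\Bc(H)P$, and it is an {\it anticlique} for $\Vc$ if
$P\Vc P = P\Mx'P$. If it has rank $k$ we call it a {\it $k$-clique} or a
{\it $k$-anticlique}.
\end{defi}

For the diagonal algebra these are the classical notions. When we speak of a
quantum graph on $M_n$ we take $H = \Cb^n$, so that the commutant is $\Cb I$.
In that case a rank $k$ projection $P$ is a clique if $\dim(P\Vc P) = k^2$ and
an anticlique if $\dim(P\Vc P) = 1$. The following facts are immediate.

\begin{prop}\label{compress}
Let $\Vc$ be a quantum graph on $M_n$ and let $Q \in M_n$ be a nonzero
projection.

\noindent (a) If $Q$ is a clique or an anticlique then so is every projection
$P \leq Q$.

\noindent (b) $Q\Vc Q$ is a quantum graph on $\Bc(\ran Q)$ whose dimension is
at most that of $\Vc$. Its cliques and anticliques are cliques and anticliques
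for $\Vc$.
\end{prop}

\subsection{Two examples}
Both constructions come from \cite{W2, W3}. The first has no large anticliques
and the second has no large cliques.

\begin{exam}\label{diagonal}
Let $E_1, \ldots, E_d \in M_n$ be nonzero, mutually orthogonal projections
whose sum is $I$, and let $\Vc$ be their span. If $P$ is a nonzero anticlique
then $PE_jP = c_jP$ for scalars $c_j$ whose sum is $1$. Some $c_j$ is nonzero,
and for that $j$ we have $\rank P \leq \rank E_j$. So whenever $d \leq n$ there
is a $d$-dimensional quantum graph on $M_n$ all of whose anticliques have rank
at most $\lceil n/d\rceil$.
\end{exam}

\begin{exam}\label{large}
Let $2 \leq k \leq n$, let $Q \in M_n$ be a projection of rank $n - k + 2$, and
let $\Sc$ be a three-dimensional quantum graph on $\Bc(\ran Q)$. Then
$\Vc = \{A \in M_n: QAQ \in \Sc\}$ is a quantum graph of dimension
$$n^2 - (n-k+2)^2 + 3 = k^2 - 1 + 2(k-2)(n-k).$$
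Every $k$-dimensional subspace meets $\ran Q$ in a subspace of dimension at
least two. Since $\Sc$ is too small to have a $2$-clique, $\Vc$ has no
$k$-clique.
\end{exam}

\section{Anticliques}\label{ac}

We will find anticliques by minimizing a function. The main point is that,
when there is enough room, this function has no local minima other than its
zeros.

\subsection{The defect of a compression}\label{defect}
Let $H = H_1 \oplus \cdots \oplus H_s$, let $n_i = \dim H_i$, and let
$\Mx = \Bc(H_1) \oplus \cdots \oplus \Bc(H_s)$. By representation independence
(\cite{W1}, Theorem 2.7) this covers the general finite dimensional case. The
commutant $\Mx'$ is spanned by the projections $E_i$ onto the summands $H_i$.

Fix a quantum graph $\Vc$ on $\Mx$. Because it is a bimodule over $\Mx'$, it is
the direct sum of the spaces $\Vc_{ij} = E_i\Vc E_j$, and $E_i \in \Vc_{ii}$.
Set $d_{ij} = \dim \Vc_{ij}$. Then $d_{ij} = d_{ji}$ and $d_{ii} \geq 1$.

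Also fix integers $0 \leq k_i \leq n_i$. Let $K_i = \Cb^{k_i}$ and
$K = K_1 \oplus \cdots \oplus K_s$, let $F_i$ be the projection of $K$ onto
$K_i$, and let $\Zc$ be the span of the $F_i$. For $T \in \Bc(K)$ define
$$T^\circ = T - \sum_{k_i > 0} \frac{\tr(F_iT)}{k_i}F_i.$$
The map $T \mapsto T^\circ$ is the orthogonal projection onto $\Zc^\perp$ for
the Hilbert-Schmidt inner product. It preserves self-adjointness and satisfies
$(F_iTF_j)^\circ = F_iT^\circ F_j$.

Let $\Xc$ be the set of isometries $X: K \to H$ such that $XF_i = E_iX$ for
all $i$. This is a nonempty compact set. For $X \in \Xc$ the projection $XX^*$
belongs to $\Mx$, its $i$th component has rank $k_i$, and $X^*\Mx'X = \Zc$.

\begin{defi}\label{defectdef}
Fix a real basis $\{A_\alpha\}$ of $\Vc_{sa}$. For $X \in \Xc$ let
$Y_\alpha = (X^*A_\alpha X)^\circ$.

\noindent (a) The {\it defect} of $X$ is $f(X) = \sum_\alpha \tr(Y_\alpha^2)$.

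\noindent (b) The {\it $i$th defect operator} is
$\Theta_i = \sum_\alpha F_iY_\alpha^2F_i$.

\noindent (c) The {\it $i$th neighborhood} of $X$ is the subspace
$$L_i = {\rm span}\{E_iAX\eta: A \in \Vc,\ \eta \in K\} \subseteq H_i.$$
\end{defi}

The operators $\Theta_i$ are positive and $f(X) = \sum_i \tr\Theta_i$. The
defect vanishes precisely when $X^*\Vc X = \Zc$, that is, when $XX^*$ is an
anticlique. Note that $L_i$ contains $XK_i$.

We need only one kind of perturbation. Let $\xi \in K_i$ and
$w \in H_i \ominus XK_i$ be unit vectors, let $p = \xi\xi^*$, and for
$t \in \Rb$ set
$$X_t = X\big(I - (1 - \cos t)p\big) + (\sin t)\,w\xi^*.\eqno{(*)}$$
This operator takes $\xi$ to $(\cos t)X\xi + (\sin t)w$ and agrees with $X$ on
the orthocomplement of $\xi$, so it belongs to $\Xc$.

It is clear that $\dim L_i \leq \sum_j d_{ij}k_j$. The first variation of the
defect gives a little more.

\begin{lemma}\label{first}
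If $X$ is a local minimum of $f$ then for each $i$ we have
$$\dim L_i \leq \sum_j d_{ij}k_j - \rank \Theta_i.$$
\end{lemma}

\begin{proof}
Let $\Tc = \bigoplus_j (\Vc_{ij} \otimes K_j)$ and define linear maps
$\mu: \Tc \to H_i$ and $\pi: \Tc \to K$ by
$$\mu(A \otimes \eta) = AX\eta\qquad{\rm and}\qquad
\pi(A \otimes \eta) = (X^*AX)^\circ\eta.$$
The dimension of $\Tc$ is $\sum_j d_{ij}k_j$ and the range of $\mu$ is $L_i$.
So it will suffice to show that $\pi(\ker \mu)$ contains $\Theta_i\xi$ for every
unit vector $\xi \in K_i$.

Fix $\xi$. For any unit vector $w \in H_i \ominus XK_i$ the path ($*$) satisfies
$$X_t^*AX_t = X^*AX + t(\xi w^*AX + X^*Aw\xi^*) + O(t^2).$$
Since each $Y_\alpha$ is self-adjoint and orthogonal to $\Zc$, it follows that
$$0 = \frac{d}{dt}f(X_t)\Big|_{t=0} =
4\re \sum_\alpha w^*A_\alpha XY_\alpha\xi.$$
We are free to multiply $w$ by a scalar of modulus one, so the sum itself
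vanishes. Hence there exists $\zeta \in K_i$ such that
$$E_i\sum_\alpha A_\alpha XY_\alpha\xi = X\zeta.$$
(If $XK_i = H_i$ then there is no $w$, but the conclusion is trivial.) Now
consider the element
$$\tau = \sum_{\alpha, j} (E_iA_\alpha E_j) \otimes (F_jY_\alpha\xi)
- E_i \otimes \zeta$$
of $\Tc$. By the choice of $\zeta$ we have $\mu(\tau) = 0$. Also
$(X^*E_iA_\alpha E_jX)^\circ = F_iY_\alpha F_j$ and
$(X^*E_iX)^\circ = F_i^\circ = 0$, so that
$$\pi(\tau) = \sum_{\alpha,j} F_iY_\alpha F_jY_\alpha\xi = \Theta_i\xi,$$
as desired.
\end{proof}

The second variation is the essential step.

\begin{lemma}\label{second}
If $X$ is a local minimum of $f$ and $L_i \neq H_i$ then $\Theta_i = 0$.
\end{lemma}

\begin{proof}
We may assume $k_i > 0$. Choose a unit vector $w \in H_i \ominus L_i$. Then
$w \perp XK_i$, and for all $A \in \Vc$ we have $w^*AX = 0$ and $X^*Aw = 0$.
Let $\xi \in K_i$ be any unit vector, let $p = \xi\xi^*$, and form the path
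($*$). The cross terms in $X_t^*AX_t$ now vanish. Writing
$B_\alpha = X^*A_\alpha X$ and $c_\alpha = w^*A_\alpha w$, we get
\begin{eqnarray*}
X_t^*A_\alpha X_t &=& \big(I - (1-\cos t)p\big)B_\alpha\big(I - (1-\cos t)p\big)
+ (\sin^2 t)\,c_\alpha p\cr
&=& B_\alpha + t^2\Big(c_\alpha p - \frac{1}{2}(pB_\alpha + B_\alpha p)\Big)
+ O(t^4).
\end{eqnarray*}
Therefore $f(X_t) = f(X) + 2t^2\gamma(p) + O(t^4)$, where
$$\gamma(p) = \sum_\alpha \tr\Big(Y_\alpha\Big(c_\alpha p -
\frac{1}{2}(pB_\alpha + B_\alpha p)\Big)\Big).$$
Since $X$ is a local minimum, $\gamma(p) \geq 0$.

The expression for $\gamma$ is linear in $p$, and $w$ did not depend on $\xi$.
Summing over an orthonormal basis of $K_i$ therefore yields
$\gamma(F_i) \geq 0$. But $\tr(Y_\alpha F_i) = 0$. Also
$B_\alpha - Y_\alpha \in \Zc$, and the product of this operator with $F_i$, in
either order, lies in $\Zc$ and so is orthogonal to $Y_\alpha$. Thus
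$$\gamma(F_i) = -\frac{1}{2}\sum_\alpha
\tr\big(Y_\alpha(F_iY_\alpha + Y_\alpha F_i)\big) = -\tr \Theta_i.$$
As $\Theta_i$ is positive, it must be zero.
\end{proof}

\subsection{Existence of anticliques}
We retain the notation $\Mx$, $\Vc$, $n_i$, $d_{ij}$ of Section \ref{defect}.

\begin{theo}\label{general}
Let $k_1, \ldots, k_s$ be nonnegative integers such that
$$k_i > 0\qquad\Rightarrow\qquad \sum_j d_{ij}k_j \leq n_i.$$
Then $\Vc$ has an anticlique $P_1 \oplus \cdots \oplus P_s \in \Mx$ with
$\rank P_i = k_i$ for all $i$.
\end{theo}

\begin{proof}
The hypothesis implies $k_i \leq n_i$, so $\Xc$ is nonempty and $f$ attains a
minimum at some $X \in \Xc$. Suppose $\Theta_i \neq 0$ for some $i$. Then
$k_i > 0$, and Lemma \ref{first} yields $\dim L_i \leq n_i - 1$. This
contradicts Lemma \ref{second}. So $f(X) = 0$ and $XX^*$ is the desired
anticlique.
\end{proof}

For a full matrix algebra we can save one more dimension.

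\begin{theo}\label{anti}
Let $\Vc$ be a quantum graph on $M_n$ of dimension $d \geq 2$. If
$n \geq dk - 1$ then $\Vc$ has a $k$-anticlique. That is, $\Vc$ has an
anticlique of rank $\lfloor (n+1)/d\rfloor$.
\end{theo}

\begin{proof}
Take $s = 1$ and $k_1 = k$, noting that $k \leq (n+1)/2 \leq n$. Let $X$
minimize $f$ and suppose $f(X) > 0$. Then some $Y_\alpha$ is a nonzero
self-adjoint matrix with trace zero, so its rank is at least two. Since
$\Theta_1 \geq Y_\alpha^2$, we have $\rank \Theta_1 \geq 2$. Lemma \ref{first}
now gives $\dim L_1 \leq dk - 2 < n$, which contradicts Lemma \ref{second}.
\end{proof}

If $d = 1$ then $I$ is an anticlique, so an anticlique of rank
$\lfloor n/d\rfloor$ exists in all cases. Comparison with Example
\ref{diagonal} shows that for $2 \leq d \leq n$ the rank in Theorem \ref{anti}
is within one of the best possible, and that it is exactly the best possible if
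$d$ divides $n$ or $n + 1$. The proof also shows that under the hypothesis of
the theorem every local minimum of the defect is an anticlique.

We can use Theorem \ref{general} to put the classical and quantum cases into a
single estimate. Let $\Delta = \max_j \sum_i d_{ij}$.

\begin{coro}\label{greedy}
Any quantum graph on $\Mx = \bigoplus \Bc(H_i)$ has an anticlique of rank at
least $\Delta^{-1}\sum_i (n_i + 1 - d_{ii})$.
\end{coro}

\begin{proof}
Choose nonnegative integers $k_1, \ldots, k_s$ which maximize
$$\sum_i (2n_i + 1 - d_{ii})k_i - \sum_{i,j} d_{ij}k_ik_j.$$
The maximum exists because this quantity is at most $\sum (2n_ik_i - k_i^2)$.
Let $m_i = \sum_j d_{ij}k_j$. If $k_i > 0$ then lowering $k_i$ by one changes
the quantity by $2m_i - 2n_i - 1$, so $m_i \leq n_i$. Hence Theorem
\ref{general} provides an anticlique of rank $\sum k_j$. For any $i$, raising
$k_i$ by one changes the quantity by $2n_i + 1 - 2d_{ii} - 2m_i$, so
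$m_i \geq n_i + 1 - d_{ii}$. Finally, $\sum m_i \leq \Delta\sum k_j$.
\end{proof}

For an ordinary graph on $n$ vertices $\Delta$ is one more than the maximum
degree, and this is the familiar greedy bound $n/\Delta$. For $\Mx = M_n$ it
is the bound $\lfloor n/d\rfloor$.

\subsection{Error correction}
Let $\rho \mapsto \sum_{a=1}^e C_a\rho C_a^*$ be a quantum channel on $M_n$,
so that $\sum C_a^*C_a = I$. According to the Knill-Laflamme theorem \cite{KL},
the range of a projection $P$ is a code on which the channel can be exactly
corrected if and only if $PC_a^*C_bP \in \Cb P$ for all $a$ and $b$.

\begin{coro}\label{channel}
Every quantum channel on $M_n$ with $e$ Kraus operators has an exactly
correctable code of dimension $\lfloor n/e^2\rfloor$. If $e^2$ divides $n$ then
some such channel has no larger exactly correctable code.
\end{coro}

\begin{proof}
The span of the operators $C_a^*C_b$ is a quantum graph of dimension at most
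$e^2$, so the first assertion follows from Theorem \ref{anti}. For the second,
let $E_1, \ldots, E_{e^2}$ be mutually orthogonal projections of rank $n/e^2$
and choose unit vectors $x_1, \ldots, x_{e^2} \in \Cb^e$ such that the matrices
$x_jx_j^*$ form a basis of $M_e$. Define $C_a = \sum_j x_j(a)E_j$. Then
$\sum C_a^*C_a = I$ and
$$C_a^*C_b = \sum_j \overline{x_j(a)}x_j(b)E_j.$$
By the choice of the $x_j$ these operators have the same span as the $E_j$, and
Example \ref{diagonal} applies.
\end{proof}

The {\it joint rank $k$ numerical range} of self-adjoint matrices
$A_1, \ldots, A_m \in M_n$ is the set of $\lambda \in \Rb^m$ for which some rank
$k$ projection $P$ satisfies $PA_jP = \lambda_jP$ for all $j$. Li and Poon
\cite{LP} proved, for $k \geq 2$, that it is nonempty if
$n \geq (k-1)(m+1)^2$. Applying Theorem \ref{anti} to the span of
$I, A_1, \ldots, A_m$ makes the dependence on $m$ linear.

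\begin{coro}
Let $m \geq 1$. If $n \geq k(m+1) - 1$ then the joint rank $k$ numerical range
of any $m$ self-adjoint matrices in $M_n$ is nonempty.
\end{coro}

\section{Cliques}\label{cl}

A quantum graph on $M_n$ has no $k$-clique if and only if each of its
compressions to a $k$-dimensional subspace is annihilated by a nonzero linear
functional. We study how this functional moves with the subspace.

\subsection{Annihilating functionals}
We will make repeated use of the formula
$$\rank\left[\begin{matrix} B_{11}& B_{12}\cr B_{21}& B_{22}\end{matrix}\right]
= \rank B_{11} + \rank(B_{22} - B_{21}B_{11}^{-1}B_{12}),\eqno{(\dagger)}$$
valid whenever $B_{11}$ is invertible. Smoothness is always meant in the real
sense.

\begin{lemma}\label{family}
Let $2 \leq k \leq n$ and let $\Vc$ be a quantum graph on $M_n$ with no
$k$-clique. Then there exist an integer $2 \leq r \leq k$, a nonempty open set
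$\Omega \subseteq M_{n,k}$ of injective matrices, and smooth maps
$S: \Omega \to M_{k,r}$ and $J: \Omega \to (M_r)_{sa}$ such that for all
$X \in \Omega$ the matrix $S(X)$ is injective, $J(X)$ is invertible, and
$$\tr\big(J(X)S(X)^*X^*AXS(X)\big) = 0\qquad\hbox{for all }A \in \Vc.$$
\end{lemma}

\begin{proof}
For injective $X \in M_{n,k}$ define $\Phi_X: \Vc_{sa} \to (M_k)_{sa}$ by
$\Phi_X(A) = X^*AX$. This map is not onto, since otherwise the projection onto
the range of $X$ would be a $k$-clique. Choose an injective $X_0$ for which the
rank of $\Phi_{X_0}$ is as large as possible, and choose
$B_1, \ldots, B_m \in \Vc_{sa}$ whose images form a basis of its range. For $X$
in some open neighborhood $\Omega_0$ of $X_0$, the matrix $X$ is injective and
the $\Phi_X(B_l)$ form a basis of the range of $\Phi_X$. So the orthogonal
projection $\Pi_X$ of $(M_k)_{sa}$ onto the orthocomplement of this range
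depends smoothly on $X \in \Omega_0$.

Let $Z_0$ be a nonzero element of the range of $\Pi_{X_0}$ and set
$Z(X) = \Pi_X(Z_0)$. Then $\tr(Z(X)X^*AX) = 0$ for all $A \in \Vc$. Let
$r \geq 1$ be the largest rank of $Z(X)$ for $X \in \Omega_0$, and say it is
attained at $X_1$. Taking $A = I$ and using the fact that $X_1^*X_1$ is positive
definite, we see that $Z(X_1)$ has eigenvalues of both signs. So $r \geq 2$.

Let $T \in M_{k,r}$ be an isometry onto the range of $Z(X_1)$, and let $\Omega$
be the set of $X \in \Omega_0$ for which $T^*Z(X)T$ is invertible. This is an
open set containing $X_1$. On it define
$$S(X) = Z(X)T\qquad{\rm and}\qquad J(X) = (T^*Z(X)T)^{-1}.$$
Then $S(X)$ is injective because $T^*S(X)$ is invertible. Since $Z(X)$ has rank
at most $r$, formula ($\dagger$), applied to the decomposition
$\Cb^k = \ran T \oplus (\ran T)^\perp$, shows that $Z(X) = S(X)J(X)S(X)^*$. The
desired identity follows.
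\end{proof}

\subsection{Quantum graphs with no $k$-clique}
The following theorem says that a quantum graph with no $k$-clique consists of
a part of small dimension together with a part which is removed by a
compression of small codimension.

\begin{theo}\label{structure}
Let $2 \leq k \leq n$ and let $\Vc$ be a quantum graph on $M_n$ with no
$k$-clique. Then there exist an integer $0 \leq a \leq k - 2$ and a self-adjoint
subspace $\Wc \subseteq \Vc$ such that

\noindent (a) $\dim \Vc - \dim \Wc \leq k^2 - a^2 - 1$;

\noindent (b) $\dim \Wc \leq a^2 + 2a(n-k)$; and

\noindent (c) $Q\Wc Q = 0$ for some projection $Q$ of rank at least $n - 2a$.

\noindent In particular, $\dim(Q\Vc Q) \leq k^2 - a^2 - 1$.
\end{theo}

\begin{proof}
Apply Lemma \ref{family} and let $a = k - r$. Fix $X \in \Omega$ and write
$S = S(X)$, $J = J(X)$, and $U = XS$. Thus $U \in M_{n,r}$ is injective. Let
$\Wc$ be the complex span of the real subspace
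$$\Wc_{sa} = \{A \in \Vc_{sa}: X^*AU = 0\}.$$

We start with (a). Let $\Sc$ be the set of $B \in (M_k)_{sa}$ such that
$\tr(JS^*BS) = 0$. This is a real hyperplane, since $SJS^* \neq 0$, and it
contains $X^*AX$ for every $A \in \Vc_{sa}$. It also contains the
$a^2$-dimensional space of self-adjoint $B$ with $BS = 0$. So
$\{BS: B \in \Sc\}$ has real dimension $k^2 - 1 - a^2$. The map
$A \mapsto X^*AXS$ takes $\Vc_{sa}$ into this space and has kernel $\Wc_{sa}$.
This proves (a).

Next we differentiate. Given $W \in M_{n,k}$, for small real $t$ set
$U_t = (X + tW)S(X + tW)$ and $J_t = J(X + tW)$. Then
$$\tr(J_tU_t^*AU_t) = 0\eqno{(**)}$$
for all $A \in \Vc$. We have $U_t = U + tD(W) + O(t^2)$, where
$$D(W) = WS + XS'(W)$$
and $S'(W) \in M_{k,r}$ is the derivative of $S$ at $X$ in the direction $W$.
The map $D$ is real linear. Also, since $S$ is injective, every element of
$M_{n,r}$ has the form $WS$.

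Let $A \in \Wc_{sa}$. Then $U^*AU = 0$ and $D(W)^*AU = (WS)^*AU$, so the
coefficient of $t$ in ($**$) is
$$2\re\tr\big((WS)^*AUJ\big).$$
This vanishes for every $W$. Hence $AUJ = 0$, and therefore
$$AU = 0.$$
It follows that
$$U_t^*AU_t = (U_t - U)^*A(U_t - U) = t^2D(W)^*AD(W) + O(t^3).$$
Define a real quadratic form $q_A$ on $M_{n,r}$ by $q_A(Y) = \tr(Y^*AYJ)$. The
coefficient of $t^2$ in ($**$) is $q_A(D(W))$, so this is zero for every $W$.
Using $AU = 0$ once more, we conclude that $q_A$ vanishes on the real subspace
$$\Tc = \{D(W) + UG: W \in M_{n,k},\ G \in M_r\}.$$
Observe also that $q_A$ is the form associated to the self-adjoint operator
$Y \mapsto AYJ$ on $M_{n,r}$. So its rank as a real quadratic form is
$2r\cdot\rank A$.

Now we prove (b). As we have just seen, $\Wc_{sa}$ is contained in the space of
self-adjoint matrices which annihilate $\ran U$, and this space has real
dimension $(n - k + a)^2$. Inside it lies the space of self-adjoint matrices
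which annihilate $\ran X$, of real dimension $(n-k)^2$. If $A \in \Wc_{sa}$
belongs to this smaller space then $q_A(WS) = q_A(D(W)) = 0$ for all $W$, so
that $q_A = 0$ and hence $A = 0$. Thus
$$\dim \Wc \leq (n-k+a)^2 - (n-k)^2 = a^2 + 2a(n-k).$$

For (c), the formula for $D(W)$ shows that $\Tc + XM_{k,r} = M_{n,r}$. The
space $XM_{k,r}$ has real dimension $2kr$, and its intersection with $\Tc$
contains $UM_r$, which has real dimension $2r^2$. So the real codimension of
$\Tc$ is at most $2ar$. A real quadratic form which vanishes on a subspace of
codimension $c$ has rank at most $2c$. Therefore $2r\cdot\rank A \leq 4ar$,
that is,
$$\rank A \leq 2a\qquad\hbox{for all }A \in \Wc_{sa}.$$

We finish with Flanders's argument \cite{Fla}. If $\Wc = 0$ take $Q = I$.
Otherwise let $A \in \Wc_{sa}$ have the largest possible rank and let $Q$ be the
projection onto its kernel, so that $\rank Q \geq n - 2a$. Let $B \in \Wc_{sa}$
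and write $A$ and $B$ as block matrices with respect to
$\Cb^n = \ran A \oplus \ker A$. For small real $t$ the block $A_{11} + tB_{11}$
is invertible, and $\rank(A + tB) \leq \rank A$. So ($\dagger$) implies
$$tB_{22} = t^2B_{21}(A_{11} + tB_{11})^{-1}B_{12}.$$
Dividing by $t$ and letting $t \to 0$ yields $B_{22} = 0$, i.e., $QBQ = 0$.
This proves (c), and the final assertion follows from (a) and (c).
\end{proof}

\subsection{Tur\'an numbers}
We can now treat both of the problems posed in \cite{W3}. (The quantities in
that paper are indexed so as to exclude $(k+1)$-cliques and
$(k+1)$-anticliques.)

\begin{theo}\label{turan}
Let $2 \leq k \leq n$.

\noindent (a) The largest dimension of a quantum graph on $M_n$ with no
$k$-clique is
$$k^2 - 1 + 2(k-2)(n-k).$$

\noindent (b) The smallest dimension $d$ of a quantum graph on $M_n$ with no
$k$-anticlique satisfies
$$\frac{n+1}{k} < d \leq \left\lceil \frac{n}{k-1}\right\rceil.$$
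\end{theo}

\begin{proof}
(a) If $\Vc$ has no $k$-clique then adding the inequalities in parts (a) and (b)
of Theorem \ref{structure} gives $\dim \Vc \leq k^2 - 1 + 2a(n-k)$ for some
$a \leq k - 2$. Example \ref{large} attains the resulting bound.

(b) We must have $d \geq 2$, so the lower bound follows from Theorem \ref{anti}.
For the upper bound use Example \ref{diagonal} with
$\lceil n/(k-1)\rceil$ projections of rank at most $k - 1$.
\end{proof}

The lower bound previously available in part (b) was $\sqrt{n/(k-1)}$
\cite{W3}.

\section{Ramsey numbers}\label{rn}

We now combine the results of the last two sections. It turns out that the
Ramsey problem reduces exactly to a single case of the anticlique problem.

\begin{defi}
Let $d, k \geq 2$.

\noindent (a) $N(d,k)$ is the least $n$ such that every quantum graph on $M_n$
of dimension at most $d$ has a $k$-anticlique.

\noindent (b) The {\it quantum Ramsey number} $R(k)$ is the least $n$ such that
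every quantum graph on $M_n$ has either a $k$-clique or a $k$-anticlique.
\end{defi}

By Proposition \ref{compress} (b), if either of these properties holds for $n$
then it holds for all larger values.

\begin{lemma}\label{numbers}
Let $d, k \geq 2$. Then

\noindent (a) $(k-1)d + 1 \leq N(d,k) \leq kd - 1$ and

\noindent (b) $N(d+1,k) \geq N(d,k) + k - 1$.
\end{lemma}

\begin{proof}
Part (a) follows from Theorem \ref{anti} and from Example \ref{diagonal} with
$d$ projections of rank $k-1$.

For part (b), let $n = N(d,k) - 1$ and let $\Vc$ be a quantum graph on $M_n$ of
dimension at most $d$ with no $k$-anticlique. Then $\Vc \oplus \Cb I_{k-1}$ is a
quantum graph on $M_{n+k-1}$ of dimension at most $d+1$. Suppose $P$ is a
$k$-anticlique for it and let $E = 0 \oplus I_{k-1}$. The operator $PEP$ is a
scalar multiple of $P$ whose rank is less than $k$, so it is zero. Thus $P$ is
supported on the first summand, where it is a $k$-anticlique for $\Vc$, a
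contradiction.
\end{proof}

\begin{theo}\label{ramsey}
For all $k \geq 2$ we have $R(k) = N(k^2 - 1, k)$. Consequently
$$k^3 - k^2 - k + 2 \leq R(k) \leq k^3 - k - 1.$$
\end{theo}

\begin{proof}
A quantum graph of dimension less than $k^2$ cannot have a $k$-clique, so
$R(k) \geq N(k^2-1,k)$.

For the reverse inequality let $n = N(k^2-1,k)$ and suppose $\Vc$ is a quantum
graph on $M_n$ with no $k$-clique. Find $a$ and $Q$ as in Theorem
\ref{structure} and set $d = k^2 - a^2 - 1$. Since $a \leq k - 2$ we have
$d \geq 3$, and either $a = 0$ or $k \geq 3$. In both cases
$a^2(k-1) \geq 2a$. Applying Lemma \ref{numbers} (b) $a^2$ times, we get
$$N(d,k) \leq n - a^2(k-1) \leq n - 2a \leq \rank Q.$$
But $\dim(Q\Vc Q) \leq d$. So $Q\Vc Q$ has a $k$-anticlique, and hence so does
$\Vc$. This shows that $R(k) = N(k^2-1,k)$, and the stated bounds follow from
Lemma \ref{numbers} (a).
\end{proof}

What remains open is the position of $N(d,k)$ in the interval given by Lemma
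\ref{numbers} (a). The two endpoints agree when $d = 2$. When $d = 3$ the lower
endpoint $3k - 2$ is correct, by a theorem of Li, Poon, and Sze \cite{LPS}. It
is also the correct value for commuting matrices, by Tverberg's theorem. We do
not know whether $N(d,k) = (k-1)d + 1$ in general. If so, then the lower bound
in Theorem \ref{ramsey} and the upper bound in Theorem \ref{turan} (b) would
both be equalities.

\bigskip
\bigskip
\end{document}
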